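\documentclass[hidelinks]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\ra}{\mathrm{a}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{\bf The holographic phase space of $J\bar T$-deformed CFTs\\
with an arbitrary chiral anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $J\bar T$ deformation of a holographic CFT is dual to AdS$_3$ gravity with boundary conditions that mix the metric with Chern-Simons gauge fields. The existing derivations of this dictionary require the deforming current to be non-anomalous. We derive it for an arbitrary anomaly and arbitrary sources, and extend it to every antisymmetric bilinear in the stress tensor and $U(1)$ currents. We then solve the resulting classical theory in terms of the undeformed one, allowing for any bulk matter with conformally invariant boundary conditions. An explicit map identifies the regular solutions with an open subset of the Brown-Henneaux phase space. We show that this map preserves the symplectic form at finite coupling, and that it takes the Hamiltonian to the function of the undeformed charges that appears in the field theory spectrum. For a single chiral current we obtain the spectrum, the pressure, the black hole temperatures and chemical potential and the non-linear symmetry algebra, with no assumption about the flow of the current. The result corrects the dictionary previously proposed for this case, and gives a geometric meaning to the upper bound on the energy.
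\end{abstract}

\tableofcontents

\section{Introduction}

A two-dimensional QFT can be deformed by any antisymmetric bilinear in its conserved currents, and the effect on the finite-size spectrum is exactly computable \cite{SZ,CNST}. After $T\bar T$, the most studied member of this class is the $J\bar T$ deformation \cite{Guica17}, built from a $U(1)$ current and the generator of right-moving translations. It turns a CFT into a theory that is local on the left and non-local on the right, which is the structure expected of the duals of near-extremal black holes. If the current is chiral and has level $k$, the left- and right-moving energies on a circle of circumference $R$ obey \cite{CGK}
\be
E_R\,(R-\mu Q_0)-\frac{k\mu^2}{8\pi}E_R^2=2\pi\Big(h_R-\frac{c}{24}\Big),\qquad
E_L-E_R=\frac{2\pi(h_L-h_R)}{R}. \label{ftspec}
\ee
Here $\mu$ is the coupling, and $h_{L,R}$ and $Q_0$ are the undeformed dimensions and charge. The charge of the chiral current flows as
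\be
Q=Q_0+\frac{k\mu}{4\pi}E_R . \label{ftQ}
\ee

The holographic dual was found by Bzowski and Guica \cite{BG}. It is AdS$_3$ gravity coupled to one Chern-Simons field, with mixed boundary conditions (see also \cite{HeGao}). Their derivation holds for $k=0$, although a non-trivial chiral current in a unitary CFT has $k>0$. For $k\neq0$ they recovered the energies of stationary solutions after making an assumption about the current, and left open both the dictionary for general states and the thermodynamics. Georgescu and Guica \cite{GG} avoided the assumption by changing the model. They used a non-chiral current, dual to two Chern-Simons fields whose anomalies cancel, and matched the spectrum, the thermodynamics and the asymptotic symmetry algebra. This non-anomalous dictionary is the one presented in the review \cite{review}. It requires a right-moving current, and so does not cover the original model.

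In this article we go beyond these results in two ways. First, we derive the dictionary for any number of Chern-Simons fields with arbitrary levels, and for any combination of the $J\bar T$, $T\bar J$, $JT$, $T\bar T$ and current-current deformations. For a single chiral current, the boundary vielbein acquires a term of order $k\mu^2$ proportional to the stress tensor. The outcome differs from the $k\neq0$ proposal of \cite{BG}, which gives the right energy but, as we will see, the wrong pressure.

Second, we replace the matching of individual observables by an equivalence of Hamiltonian systems. We construct a one-to-one map from an open subset of the undeformed phase space onto the regular solutions with mixed boundary conditions, and show that it preserves the symplectic form. The map is exact in the couplings. It applies to inhomogeneous and time-dependent solutions, and to theories with propagating, backreacting matter. All Poisson brackets of the deformed theory are thereby reduced to those of the undeformed one. In particular, \eqref{ftspec} becomes an identity on phase space, and the symmetry algebra follows in a few lines. The analysis is classical in the bulk, and what it implies at finite $c$ is explained in section \ref{fluct}.

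Several ingredients come from earlier work. The variational method is that of \cite{BG}. It was applied to $T\bar T$, also with matter, in \cite{GM,dissect}. Our boundary action is a first-order version of the topological gauging of \cite{DGH,ADGMSS,AG,DNP}. Its anomaly-dependent term is the one introduced by Du \cite{Du} for internal symmetries, and a Wess-Zumino term plays the same role in the BRST treatment of $J\bar T$ at $\bar c=24$ \cite{Barbosa}. That these deformations act through field-dependent coordinates is well known \cite{BG,CNT}. In field theory, canonical maps for $T\bar T$ were constructed in \cite{JT}, Dirac observables for $T\bar T$ and $J\bar T$ in \cite{BHM}, and the flow of the $J\bar T$ symmetry generators in \cite{Guica20,Guica21}. In the bulk, the phase space of $T\bar T$-deformed pure gravity was studied perturbatively in \cite{KMM}. To our knowledge, neither the anomalous holographic dictionary nor a closed-form canonical map for gravity coupled to Chern-Simons fields and matter has been given before.

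The article is organised as follows. In section \ref{dtr} we review the undeformed dictionary and solve the flow equation in presence of anomalies. In section \ref{phase} we find all regular solutions and compute their symplectic form. In section \ref{checks} we compare with field theory and extract some predictions, and in section \ref{disc} we list what remains open. The appendices contain the computation of the symplectic flux and an independent check of the canonical map.

\section{The double-trace deformation in presence of anomalies}\label{dtr}

We use boundary coordinates $x^\pm=\varphi\pm t$, with $\varphi\sim\varphi+R$ and orientation $dt\wedge d\varphi$. The boundary metric is $\gamma=e^+e^-$, and $*e^\pm=\pm e^\pm$. All currents are written as one-forms, so that conserved currents are closed and charges are periods. The stress tensor is then a pair of one-forms $T_a=T_{+a}\,dx^+-T_{-a}\,dx^-$, with $a=\pm$, whose periods are $E_L$ and $-E_R$.

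\subsection{Review of the undeformed dictionary}\label{rev}

Consider Einstein gravity with $c=3\ell/2G$, coupled to matter and to Chern-Simons fields $A^i$ of levels $k_i$. We set $\ka_i=k_i/4\pi$ and $s_i=\mathrm{sign}\,\ka_i$. With sources $e^\pm$ and $\ra^i$, the Dirichlet action is \cite{KL}
\be
S_D=S_0-\sum_i\frac{\ka_i}{2}\int A^i\wedge dA^i+\sum_i\int_\p\Big[\frac{\ka_i}{2}A^i\wedge \ra^i+\frac{|\ka_i|}{4}\,C^i\wedge *C^i\Big],\qquad C^i=A^i-\ra^i . \label{SD}
\ee
The bulk is oriented so as to induce the boundary orientation above, and $S_0$ is the renormalised, gauge-invariant action of gravity and matter. We take the matter sources to vanish and the matter boundary conditions to be conformally invariant. Thus no charge crosses the boundary, and $S_0$ is invariant under boundary diffeomorphisms and local Lorentz transformations, and under Weyl transformations up to the usual anomaly \cite{dHSS}. These are the only properties of $S_0$ that we use. Any other asymptotic regions keep their boundary conditions throughout.

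The boundary term in the variation of $A^i$ is $-\frac{\ka_i}{2}\delta A^i\wedge(C^i-s_i*C^i)$. It imposes $C^i\propto e^{s_i}$, so that a positive level gives a left-moving current. On a family of solutions, the variation of the action between two Cauchy slices is
\be
\delta S_D=\int_\p J_I\wedge\delta B^I+\Theta(t_2)-\Theta(t_1), \label{var}
\ee
where $\Theta$ is the symplectic potential and
\be
B^I=(e^\pm,\ra^i),\qquad J_I=(T_\pm,J_i),\qquad J_i=\ka_i\big(A^i-\tfrac12\ra^i\big).
\ee
Pairs of upper and lower indices $I$ or $a$ are summed, while sums over $i$ are always displayed. Let $\ka=\mathrm{diag}(0,0,\ka_i)$. The $J_I$ are the consistent currents, and the covariant ones \cite{BZ} are
\be
K_I=J_I-\tfrac12(\ka B)_I,\qquad\text{that is,}\qquad K_\pm=T_\pm,\quad K_i=\ka_iC^i .
\ee
The flatness of $A^i$ at the boundary, and invariance under $\delta B^I=i_\xi dB^I+d\,i_\xi B^I$, give the Ward identities
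\be
dJ_i=-\tfrac12\ka_i\,d\ra^i,\qquad (i_\xi J_I)\,dB^I+(i_\xi B^I)\,dJ_I=0\quad\text{for all }\xi . \label{ward}
\ee

We call a solution \emph{regular} if its boundary data are smooth on the whole cylinder, $e^+\wedge e^-$ is positively oriented and $e^\pm_\varphi>0$. This says that the circles of constant $t$ are spacelike with respect to $\gamma$ and advance towards the future. Regular sources can be written as
\be
e^\pm=e^{\rho_\pm}du^\pm,\qquad \ra^i=b^i\,du^{(i)}+d\theta^i,\qquad u^{(i)}\equiv u^{s_i}. \label{param}
\ee
Here $u^\pm$ label the null rays and increase by one around the circle, $\theta^i$ is found by integrating $\ra^i$ along the rays of constant $u^{(i)}$, and $\rho_\pm$, $b^i$, $\theta^i$ are single-valued. Bracketed labels never imply a sum.

The functions $b^i$ drop out of the boundary condition on $A^i$. The $\theta^i$ are removed by a gauge transformation, and $\rho_\pm$ by a frame rotation together with a bulk diffeomorphism \cite{ISTY}. Every solution is therefore the image of a \emph{seed}, by which we mean a solution with the standard boundary conditions $e^\pm=du^\pm$, $\ra^i=0$. Conversely, any seed and any functions in \eqref{param} give a solution. The seed has chiral currents $\tau_\pm(u^\pm)\,du^\pm$ and $j_i(u^{(i)})\,du^{(i)}$, whose periods we denote by $q_I$. In CFT notation
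\be
q_+=2\pi\Big(h_L-\frac c{24}\Big),\qquad q_-=-2\pi\Big(h_R-\frac c{24}\Big),\qquad q_i=\ka_i\oint A^i .
\ee
With $\rho=\rho_++\rho_-$ and $\p_\pm=\p/\p u^\pm$, the currents in presence of the sources \eqref{param} are
\be
\begin{aligned}
K_i&=(j_i-\ka_ib^i)\,du^{(i)},\\
e^{\rho_\pm}T_\pm&=\Big[\tau_\pm-\sum_{s_i=\pm}\big(b^ij_i-\tfrac12\ka_i(b^i)^2\big)\Big]du^\pm\pm\frac{c}{24\pi}\Big[d\,\p_\pm\rho-\tfrac12(\p_\pm\rho)^2du^\pm\Big].
\end{aligned}\label{cftvev}
\ee
The last term is the Weyl anomaly. The terms containing $b^i$ come from varying the Hodge star in \eqref{SD}, which produces the Sugawara term $(j_i-\ka_ib^i)^2/2\ka_i$ in place of $j_i^2/2\ka_i$.

\subsection{Deformed sources and currents}

We mark the sources and currents of the deformed theory with a tilde. At large $N$, products of currents factorise, and the deformation is a flow equation for the on-shell action,
\be
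\p_sS[\tilde B]=\frac12\,m^{IJ}\int_\p\tilde K_I\wedge\tilde K_J,\qquad \delta S=\int_\p\tilde J_I\wedge\delta\tilde B^I,\qquad \tilde K=\tilde J-\tfrac12\ka\tilde B . \label{flow}
\ee
The couplings form a constant antisymmetric matrix $m$, and $S=S_D$ at $s=0$. The covariant currents appear because the deforming operator must be gauge invariant if the anomaly is to stay fixed.

To solve \eqref{flow}, we make $B^I$ dynamical, introduce auxiliary one-forms $\Pi_I$ and take
\be
S=S_D[B]+\int_\p\Big[-\Pi_I\wedge(B-\tilde B)^I+\frac12M^{IJ}\,\Pi_I\wedge\Pi_J-\frac12(\ka\tilde B)_I\wedge B^I\Big], \label{Sdef}
\ee
where $M(s)$ is antisymmetric. The last term is that of \cite{Du}. Varying $\Pi$, $B$ and $\tilde B$ gives, respectively,
\be
B-\tilde B=M\Pi,\qquad J=\Pi+\tfrac12\ka\tilde B,\qquad \tilde J=\Pi+\tfrac12\ka B . \label{eom}
\ee
It follows that $K=(1-\frac12\ka M)\Pi$ and $\tilde K=(1+\frac12\ka M)\Pi$. On shell, only the explicit dependence of \eqref{Sdef} on $s$ contributes to $\p_sS$. The flow equation therefore holds if
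\be
\p_sM=\big(1-\tfrac12M\ka\big)\,m\,\big(1+\tfrac12\ka M\big),\qquad M(0)=0 .
\ee
For $M=m\,f(\ka m)$ this reads $\p_sf=1-x^2f^2/4$, whose solution is
\be
M=m\,f(\ka m),\qquad f(x)=\frac2x\tanh\frac{sx}{2}. \label{tanh}
\ee
Since $f$ is even, $M$ is antisymmetric. The matrices $1\pm\frac12\ka M=e^{\pm s\ka m/2}/\cosh(s\ka m/2)$ are invertible as long as $M$ is finite, which we assume. From now on $s=1$. Eliminating $\Pi$, we arrive at the dictionary
\be
\boxed{\quad B^I=\tilde B^I+\tfrac12M^{IJ}\big(K_J+\tilde K_J\big),\qquad \tilde K=e^{\ka m}K\quad} \label{dict}
\ee
which is valid for arbitrary sources. The sources are shifted by the \emph{average} of the undeformed and deformed currents. Since $\ka$ vanishes on the frame indices, $\tilde T_\pm=T_\pm$ as one-forms. For two fields of opposite level and $m^{12}\neq0$, the second equation is the hyperbolic rotation of charges found for $J\bar J$ in the appendix of \cite{BG}.

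If there are no couplings between two $U(1)$ currents, then $(\ka m)^2=0$ and $M=m$. This is the case for the $J\bar T$ deformation, $m^{i-}=-m^{-i}=\mu^i$, for which
\be
\boxed{\quad
\begin{aligned}
e^+&=\tilde e^+, & e^-&=\tilde e^--\sum_i\mu^iK_i-\frac{1}{8\pi}\sum_ik_i(\mu^i)^2\;T_-\\
\ra^i&=\tilde\ra^i+\mu^i\,T_-,\qquad & \tilde K_i&=K_i+\frac{k_i\mu^i}{4\pi}\,T_-
\end{aligned}\quad} \label{dictJT}
\ee
The last term in $e^-$ is proportional to the anomaly of the deforming current. It vanishes in the two cases understood previously, namely $k=0$ \cite{BG} and $k_1=-k_2$ with $\mu^1=\mu^2$ \cite{GG}.

These equations also settle which current drives the flow. For a single field with $k>0$ and flat sources, $K\propto dx^+$ is chiral, whereas $\tilde K=\ka A$ is not chiral and carries the quantised charge $Q_0$. They differ by a multiple of $T_-$, so
\be
\tilde K\wedge\tilde T_-=K\wedge\tilde T_- .
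\ee
The flow \eqref{flow} is thus the same as the flow by the chiral current considered in \cite{Guica17,CGK,BG}.

\subsection{Ward identities}\label{wardsec}

From \eqref{eom} we have $\tilde J_i=\ka_i(A^i-\frac12\tilde\ra^i)$, so the first identity in \eqref{ward} holds in the deformed theory with the same anomaly. To establish the second, note that the dictionary is a linear map $(B,J)\mapsto(\tilde B,\tilde J)$ with constant coefficients. When applied to vectors with commuting entries, it satisfies
\be
J_IB^I-\tilde J_I\tilde B^I=\Pi_I(B-\tilde B)^I=M^{IJ}\Pi_I\Pi_J=0 .
\ee
It therefore preserves the associated symmetric bilinear form. The second identity in \eqref{ward} is this form evaluated on $i_\xi(B,J)$ and $d(B,J)$, so it holds for the tilded variables as well.

Suppose now that $d\tilde B^I=0$. The first identity gives $d\tilde J_i=0$, and the second then gives $d\tilde T_a=0$. Hence $\tilde K$ and $\Pi$ are closed, and \eqref{eom} implies
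\be
dB^I=0 . \label{closed}
\ee
The flatness of the metric and gauge fields induced on the boundary is thus a consequence of the boundary conditions, whatever the bulk matter does.

\section{The holographic phase space}\label{phase}

We now place the deformed theory on the flat cylinder, $\tilde B^I=dX^I$ with $X^\pm=x^\pm$ and $X^i=0$. Then $\Pi=J$, and the mixed boundary conditions are
\be
B^I=dX^I+M^{IJ}J_J . \label{bc}
\ee
As usual, we identify solutions that differ by diffeomorphisms and gauge transformations acting trivially on the boundary data.

\subsection{The conserved charges}

By \eqref{closed}, we can choose $b^\pm\equiv e^{\rho_\pm}$ and $b^i$ in \eqref{param} to be constant, equal to the periods $b^I=\oint B^I$. The functions $w^I=(u^\pm,\theta^i)$ are then determined up to additive constants. Setting $u^{(\pm)}=u^\pm$, $s_\pm=\pm$ and $\theta^\pm=0$, we find from \eqref{cftvev} that $B^I=dY^I$ and $J_I=d\chi_I$, where
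\be
Y^I=b^Iu^{(I)}+\theta^I,\qquad \chi_I=P_I\,u^{(I)}+\psi_I(u^{(I)})+\tfrac12(\ka\theta)_I . \label{prim}
\ee
The periods $P_I=\oint J_I$ are
\be
P_i=q_i-\tfrac12\ka_ib^i,\qquad b^\pm P_\pm=q_\pm-\sum_{s_i=\pm}b^iP_i , \label{periods}
\ee
and the periodic functions $\psi_I$ are defined by
\be
\psi_i'=j_i-q_i,\qquad b^\pm\psi_\pm'=\tau_\pm-q_\pm-\sum_{s_i=\pm}b^i\psi_i',\qquad \int_0^1\psi_I(u)\,du=0 . \label{psi}
\ee
The last condition is a choice of integration constants, whose importance will become clear in section \ref{symp}.

Integrating \eqref{bc} around the circle gives $b^I=R^I+M^{IJ}P_J$, with $R^\pm=R$ and $R^i=0$. Substituting into \eqref{periods} and using the antisymmetry of $M$, we obtain
\be
\boxed{\quad q_\pm=RP_\pm\pm\!\!\sum_{s_I=+,\;s_J=-}\!\!M^{IJ}P_IP_J,\qquad q_i=P_i+\tfrac12\ka_iM^{iJ}P_J\quad} \label{spec}
\ee
Since $\tilde T_\pm=T_\pm$, the deformed energies are $E_L=P_+$ and $E_R=-P_-$. They are determined by the charges of the seed for every solution, stationary or not. The momentum $P_++P_-=(q_++q_-)/R$ is undeformed.

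\subsection{The map to the undeformed phase space}\label{mapsec}

A solution determines its seed only up to the constants in $w^I$, that is, up to a translation and a global gauge rotation. We fix them by requiring that \eqref{bc} integrate to $Y^I=X^I+M^{IJ}\chi_J$, with no further constant. To put this condition in a useful form, note that \eqref{periods} implies
\be
q_Jw^J=b^JP_J\,u^{(J)}+\sum_i\theta^i\big(P_i+\tfrac12\ka_ib^i\big).
\ee
Differentiating with respect to $P_I$, with $\p b^J/\p P_I=-M^{IJ}$, reproduces all terms of $Y^I-M^{IJ}\chi_J$ that are linear in $w$. The condition is therefore
\be
\boxed{\quad X^I=\Lambda^I{}_J\,w^J-M^{IJ}\psi_J(u^{(J)}),\qquad \Lambda^I{}_J=\frac{\p q_J}{\p P_I}\quad} \label{map}
\ee
with $q(P)$ given by \eqref{spec}.

Given a seed and a root $P$ of \eqref{spec}, the equations $X^i=0$ are linear in the $\theta^i$, with determinant $\Delta=\det(1-\frac12M\ka)\neq0$. They determine $\theta^i(u)$, and the two remaining equations then give $x^\pm(u)$. We call a seed \emph{regular} if, for some root,
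\be
b^\pm>0,\qquad \frac{\p(x^+,x^-)}{\p(u^+,u^-)}>0,\qquad \pm\frac{\p t}{\p u^\pm}>0 \label{reg}
\ee
for all $u^\pm$. These are the regularity conditions of section \ref{rev}, expressed through $x(u)$ instead of $u(x)$. At $M=0$ we have $x^\pm=Ru^\pm$, so any given seed is regular for small enough couplings. We now show, in four steps, that \eqref{map} is a bijection between regular seeds and regular solutions.

\begin{itemize}
\item[i)] \emph{Regularity implies $\det\Lambda/\Delta>0$.} The determinant of $\p X^I/\p w^J$ equals $\Delta$ times the Jacobian in \eqref{reg}. One column of this matrix depends only on $u^+$, one only on $u^-$, and the rest are constant. The determinant is linear in each column and $\psi_I'$ has zero mean, so its average over $0\le u^\pm\le1$ is $\det\Lambda$.

\item[ii)] \emph{The root is unique.} The combinations $q_++q_-$ and $q_i$ are linear in $P$, and $q_+-q_-$ is quadratic. Hence $\det\Lambda$ is an affine function of $P$. For two distinct roots, $0=q(P)-q(P')=\Lambda^T\big(\frac{P+P'}{2}\big)(P-P')$. Then $\det\Lambda$ vanishes at the midpoint and takes opposite values at $P$ and $P'$, so only one of them can satisfy i). By the implicit function theorem this root is a smooth function $P(q)$, and the regular seeds form an open set.

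\item[iii)] \emph{A regular seed gives a regular solution.} The map $u\mapsto x$ is a local diffeomorphism, and by i) it differs from an invertible linear map by a bounded function. It is thus a diffeomorphism of the plane. Under $u^\pm\to u^\pm+1$ at fixed $\theta$, the right-hand side of \eqref{map} shifts by $b^I-M^{IJ}P_J=R^I$. Hence $\varphi$ has period $R$ and the $\theta^i$ are single-valued. Acting on the seed as in section \ref{rev} produces a bulk solution, which satisfies \eqref{bc} because \eqref{bc} is the exterior derivative of \eqref{map}.

\item[iv)] \emph{A regular solution comes from exactly one regular seed.} Choose the constants in $w$ arbitrarily. Then \eqref{map} holds up to a constant vector. In particular, the $dx^\pm$ are combinations of the $du^\pm$ with bounded coefficients. Any straight line in the $u$-plane therefore lifts to a curve of bounded speed in the $x$-plane, so the $u^\pm$ cover the whole plane, \eqref{reg} holds everywhere and i) applies. A shift $w\to w+\epsilon$ leaves the $\psi_I$ unchanged as functions on the cylinder, and adds $\Lambda\epsilon$ to the right-hand side of \eqref{map}. Since $\Lambda$ is invertible, exactly one shift removes the constant vector.
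\end{itemize}

\subsection{The symplectic form}\label{symp}

The terms added in \eqref{Sdef} contain no derivatives. The symplectic form of the deformed theory is therefore $\Omega=\delta\Theta$, with $\Theta$ defined by \eqref{var} and evaluated on solutions whose sources $B^I$ vary. This definition includes the corner terms that are needed when the boundary metric fluctuates \cite{CM,HW}. It fixes $\Theta$ up to a total variation, and we write $\simeq$ for equality up to such terms.

We can find $\Theta$ without knowing the bulk Lagrangian, because \eqref{var} determines its change in time from the boundary currents alone. In appendix \ref{flux} we show that, for arbitrary functions in \eqref{param},
\be
J_I\wedge\delta B^I\simeq-d\alpha,\qquad
\alpha=\sum_\pm\tau_\pm\,\delta u^\pm du^\pm+\sum_i\big(j_i\,du^{(i)}+\tfrac12\ka_i\,d\theta^i\big)\delta\theta^i+\alpha_c , \label{alpha}
\ee
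where $\delta$ acts at fixed $x^\pm$. The contribution $\alpha_c$ of the Weyl anomaly vanishes wherever $d\rho=0$.

Consider a family of regular solutions of the mixed problem. We keep their seeds fixed, and modify the functions $u^\pm,\rho_\pm,b^i,\theta^i$ to the past of a neighbourhood of $t=0$, so that at some early time $t_1$ they become $u^\pm=x^\pm/R$, $e^{\rho_\pm}=R$, $b^i=\theta^i=0$. For $u^\pm$, this amounts to choosing a spacelike foliation of the seed cylinder that joins the given slice to a flat one. The modified configurations no longer obey \eqref{bc}, but they solve the Dirichlet problem with the modified sources, so \eqref{var} applies. The potential $\Theta(0)$ is unaffected, since it depends only on the fields near the slice. At $t_1$ we have $\alpha=0$, and $\Theta(t_1)$ is the usual symplectic potential of the seed. Consequently
\be
\Theta(0)\simeq\Theta_{seed}+\oint_{t=0}\alpha . \label{theta}
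\ee

It remains to evaluate the last term. Near $t=0$ the $b^I$ are constant in spacetime, so $\alpha_c=0$. Using \eqref{cftvev} and \eqref{prim}, one finds
\be
\alpha=J_I\,\delta Y^I-\delta b^I\,u^{(I)}J_I-\frac12\sum_i\ka_ib^i\big(\delta u^{(i)}d\theta^i-\delta\theta^idu^{(i)}\big). \label{three}
\ee
We integrate the three terms over $0\le\varphi\le R$. Let $\chi_I^0$ be the value of $\chi_I$ at $\varphi=0$, and let $\langle F_I\rangle=\oint F_I\,du^{(I)}$ for any periodic $F_I$. In the first term, \eqref{map} gives $\delta Y^I=M^{IJ}\delta\chi_J$. Integrating by parts and using $\delta b^I=M^{IJ}\delta P_J$,
\be
\begin{aligned}
\int J_I\,\delta Y^I&=\delta\Big(\frac12M^{IJ}\!\int\chi_J\,d\chi_I\Big)-\frac12M^{IJ}\big(\chi_J^0\,\delta P_I+P_J\,\delta\chi_I^0+P_J\,\delta P_I\big)\\
&\simeq\big(\chi_I^0+\tfrac12P_I\big)\,\delta b^I .
\end{aligned}
\ee
For the second term, another integration by parts gives
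\be
\int u^{(I)}d\chi_I=\chi_I^0+\tfrac12P_I-\big\langle\chi_I-P_Iu^{(I)}\big\rangle=\chi_I^0+\tfrac12P_I-\langle\psi_I\rangle-\tfrac12\langle(\ka\theta)_I\rangle .
\ee
In the third, $\oint(\delta u^{(i)}d\theta^i-\delta\theta^idu^{(i)})=-\delta\langle\theta^i\rangle$, so it contributes $\frac12b^I\delta\langle(\ka\theta)_I\rangle\simeq-\frac12\langle(\ka\theta)_I\rangle\,\delta b^I$. Adding the three,
\be
\oint\alpha\simeq\langle\psi_I\rangle\,\delta b^I ,
\ee
which vanishes by the zero-mean condition in \eqref{psi}. We have thus shown that, under the bijection \eqref{map},
\be
\boxed{\quad\Omega=\Omega_{seed},\qquad H=P_+(q)-P_-(q)\quad} \label{main}
\ee
This is our main result. The regular sector of the theory with mixed boundary conditions is an open subset of the Brown-Henneaux phase space, matter included, on which time evolution is generated by a function of the undeformed charges.

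As a check, the boundary charges $P_\pm$ should generate the translations of $x^\pm$. On the seed, $q_J$ generates the translation or gauge rotation that shifts $w^J$. Then $P_\pm(q)$ shifts $w^J$ by $\p P_\pm/\p q_J=(\Lambda^{-1})^J{}_\pm$. According to \eqref{map}, this is a unit shift of $x^\pm$ that leaves the other $X^I$ fixed, as required.

\subsection{The expectation values for a chiral current}\label{chiral}

Let us spell this out for the model of \cite{BG}, which has one Chern-Simons field with $\ka=k/4\pi>0$. We drop the label $i$ and write $Q_0$ for $q_i$. The periods of the sources are
\be
b^+=R,\qquad b=-\mu E_R,\qquad b^-=R-\tfrac12\mu\,(Q+Q_0),
\ee
where $Q\equiv\oint K=Q_0+\ka\mu E_R$, in agreement with \eqref{ftQ}. The map \eqref{map} becomes
\be
\begin{aligned}
x^+&=Ru^+,\qquad\quad \theta=\mu E_R\,(u^+-u^-)+\mu\,\psi_-(u^-),\\
x^-&=\mu Q\,u^++(R-\mu Q)\,u^-+\mu\,\psi(u^+)+\frac{k\mu^2}{8\pi}\,\psi_-(u^-).
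\end{aligned}\label{mapJT}
\ee
We write $K=\K(x^+)\,dx^+$, and introduce
\be
\K=\frac1R\Big(j+\frac{k\mu}{4\pi}E_R\Big),\qquad L=\frac{1}{R^2}\Big(\tau_+-\frac{2\pi}{k}j^2\Big),\qquad \bar L=-\frac{\tau_-}{(b^-)^2}. \label{KL}
\ee
The first equation is the relation between the deformed and undeformed chiral currents that was left open in \cite{BG}. Since $T_-=-\bar L\,e^-$, the boundary conditions \eqref{dictJT} are solved by
\be
e^+=dx^+,\qquad e^-=\frac{dx^--\mu\K\,dx^+}{1-\frac{k\mu^2}{8\pi}\bar L},\qquad A=\frac{4\pi}{k}\K\,dx^+-\mu\bar L\,e^- , \label{bdata}
\ee
and the stress tensor of the deformed theory is
\be
\boxed{\quad\tilde T_{++}=L+\frac{2\pi}{k}\K^2,\qquad\tilde T_{-+}=0,\qquad\tilde T_{--}=\frac{\bar L}{1-\frac{k\mu^2}{8\pi}\bar L},\qquad\tilde T_{+-}=\mu\K\,\tilde T_{--}\quad} \label{vevs}
\ee
In absence of matter, $A$ is given by \eqref{bdata} throughout the bulk, and the metric is that of \cite{Banados} written in the frame \eqref{bdata},
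\be
ds^2=\frac{\ell^2dz^2}{z^2}+\frac{1}{z^2}\big(e^++8\pi G\ell\,z^2\bar L\,e^-\big)\big(e^-+8\pi G\ell\,z^2L\,e^+\big).
\ee

Differentiating \eqref{mapJT} gives $\p x^-/\p u^+=\mu R\K$ and $\p x^-/\p u^-=b^-(1-\frac{k\mu^2}{8\pi}\bar L)$. The regularity conditions \eqref{reg} thus reduce to
\be
b^->0,\qquad \mu\,\K<1,\qquad k\mu^2\bar L<8\pi . \label{regJT}
\ee
The functions $\K$ and $\bar L$ take all their values on any one time slice. Boundary data that satisfy \eqref{regJT} initially therefore satisfy it at all times.

\section{Tests and predictions}\label{checks}

Unless stated otherwise, in this section we consider the single chiral current of section \ref{chiral}.

\subsection{The spectrum and its upper bound}

For this model, the sum in \eqref{spec} equals $-\mu E_R\,(Q_0+\frac12\ka\mu E_R)$. The equations for $q_\pm$ are then precisely \eqref{ftspec}. They hold for every regular solution, including boundary gravitons, stars and collapsing matter.

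Other couplings are included just as easily. With $k_1>0>k_2$, $M^{+-}=\lambda$, $M^{1-}=\mu$ and $M^{2+}=\bar\mu$, we find
\be
2\pi\Big(h_L-\frac c{24}\Big)=RE_L-\lambda E_LE_R-\mu q_1E_R-\bar\mu q_2E_L-\frac{k_1\mu^2E_R^2+|k_2|\bar\mu^2E_L^2}{8\pi}.
\ee
Up to the parametrisation of the couplings, this is the $T\bar T+J\bar T+T\bar J$ spectrum of \cite{LFM,CGK2,Frolov}.

The pressure provides a test that is independent of the energy. In an energy eigenstate, the field theory gives $\tilde T_{--}=-\p_RE_R$ \cite{Guica17,BG}, which by \eqref{ftspec} equals $E_R/(R-\mu Q)$. For a solution with constant boundary currents, $\bar L=E_R/b^-$, and \eqref{vevs} yields
\be
\tilde T_{--}=\frac{E_R}{b^--\frac{k\mu^2}{8\pi}E_R}=\frac{E_R}{R-\mu Q},
\ee
as it should. The $k\neq0$ proposal of \cite{BG} tilts the boundary light cone by $\mu Q_0/R$ instead of $\mu Q/R$, and leads to $\tilde T_{--}=E_R/(R-\mu Q_0)$. It thus fails this test at order $k\mu^2$.

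The energies \eqref{ftspec} become complex at large $h_R$, since
\be
(R-\mu Q)^2=(R-\mu Q_0)^2-k\mu^2\Big(h_R-\frac c{24}\Big). \label{disc2}
\ee
Integrating the second condition in \eqref{regJT} around the circle gives $R-\mu Q>0$. Regularity therefore enforces the upper bound on $h_R$, and also selects the branch of the square root. Conversely, for constant currents and $\mu Q_0<R$, all of \eqref{regJT} follows from $R-\mu Q>0$, so the whole range below the bound is attained.

The bound now has a geometric meaning. The right-moving light rays of the boundary metric \eqref{bdata} have velocity $d\varphi/dt=(1+\mu\K)/(1-\mu\K)$. As the bound is approached this velocity diverges, and the map \eqref{mapJT} from the boundary of the black hole to the field theory cylinder ceases to be invertible. The black hole itself remains smooth.

\subsection{Black hole thermodynamics}

Take the seed to be a BTZ black hole with flat gauge fields $\hat A^i=(q_i/\ka_i)\,du^{(i)}$, and keep $M$ general for the moment. Let $\xi=\epsilon^a\p/\p u^a$ be the horizon generator, normalised to have surface gravity $2\pi$. The entropy depends only on the gravitational charges $q_\pm-\sum_{s_i=\pm}q_i^2/2\ka_i$, and its derivatives with respect to them are $\epsilon^\pm$. The first law of the seed is thus
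\be
\delta S_{BH}=\epsilon^a\delta q_a-\sum_i(i_\xi\hat A^i)\,\delta q_i .
\ee
The deformed black hole has the same horizon, with $\xi=\xi^a\p/\p x^a$ and $A^i=\hat A^i+d\theta^i$. Here $\psi_I=0$. Acting with $\xi$ on \eqref{map} and contracting with $\delta P_I$ gives $\xi^a\delta P_a=\epsilon^a\delta q_a+\sum_i\xi(\theta^i)\,\delta q_i$. Therefore
\be
\delta S_{BH}=\xi^+\delta E_L-\xi^-\delta E_R-\sum_i(i_\xi A^i)\,\delta q_i . \label{first}
\ee
The Euclidean solution is smooth when $x^\pm\sim x^\pm+i\xi^\pm$, with the fields twisted so as to cancel the holonomy of $A^i$ around this circle. Equation \eqref{first} says that the temperatures and chemical potentials fixed by smoothness equal the thermodynamic ones, for all couplings and levels.

For the chiral $J\bar T$ deformation, write $\epsilon^\pm=\pm1/(RT_{L,R})$, where $T_{L,R}$ are the CFT temperatures. Then \eqref{mapJT} and \eqref{bdata} give
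\be
\frac1{\tilde T_L}=\frac1{T_L},\qquad \frac1{\tilde T_R}=\frac{R-\mu Q}{R\,T_R}-\frac{\mu Q}{R\,T_L},\qquad i_\xi A=\frac{4\pi Q}{kR\,T_L}+\frac{\mu E_R}{R\,T_R}.
\ee
The first two are the field theory temperatures computed in \cite{BG}, where they were reproduced from the geometry only for $k=0$. The third equals $-\p S_{BH}/\p Q_0$ at fixed $E_{L,R}$, as computed from the Cardy formula and \eqref{ftspec}.

\subsection{The symmetry algebra}

By \eqref{main}, every conserved charge of the undeformed theory defines a conserved charge of the deformed one, with the same Poisson brackets. This applies in particular to
\be
L_n=\int_0^1\frac{du}{2\pi}\,\tau_+\,e^{2\pi inu},\qquad \bar L_n=-\int_0^1\frac{du}{2\pi}\,\tau_-\,e^{-2\pi inu},\qquad j_n=\int_0^1du\;j\,e^{2\pi inu}.
\ee
They generate two commuting Virasoro algebras with $c=3\ell/2G$ \cite{BH} and a Ka\v{c}-Moody algebra of level $k$. The same statement holds for any $M$ and any set of currents. These charges are the bulk counterparts of the flowed generators of \cite{LFM,Guica20,Guica21}.

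In terms of the deformed stress tensor, $\bar L_n=-\frac{b^-}{2\pi}\oint e^{-2\pi inu^-}\tilde T_-$, where the field-dependent coordinate $u^-$, including its zero mode, is fixed by \eqref{mapJT}. On the left, the modes of the local currents are
\be
\begin{aligned}
\mathsf L_n&\equiv\frac{R}{2\pi}\oint e^{2\pi inx^+/R}\,\tilde T_+=L_n+\frac{\mu E_R}{2\pi}\,j_n+\frac{k\mu^2E_R^2}{16\pi^2}\,\delta_{n,0},\\
\mathsf K_n&\equiv\oint e^{2\pi inx^+/R}\,K=j_n+\frac{k\mu E_R}{4\pi}\,\delta_{n,0}.
\end{aligned}
\ee
This is a spectral flow with parameter proportional to $E_R$. Now $E_R$ is a function of $\bar L_0$ and $j_0$, which commute with all $L_n$ and $j_n$. Hence $\mathsf L_n$ and $\mathsf K_n$ also obey the undeformed Virasoro-Ka\v{c}-Moody algebra. They do not, however, commute with the right-movers. Using $\p E_R/\p\bar L_0=2\pi/(R-\mu Q)$ and $i\{\bar L_0,\bar L_n\}=-n\bar L_n$, we find
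\be
i\{\mathsf L_m,\bar L_n\}=-\frac{n\mu}{R-\mu Q}\,\mathsf K_m\bar L_n,\qquad
i\{\mathsf K_m,\bar L_n\}=-\frac{n\mu k}{2(R-\mu Q)}\,\bar L_n\,\delta_{m,0}.
\ee
These non-linear terms are absent in \cite{BG}. They have the form found in field theory in eq.~(2.25) of \cite{Guica21}, and extend to an anomalous current the holographic match of \cite{GG}. In appendix \ref{zero} we check that, for a non-anomalous current, \eqref{map} also reproduces the known zero mode of the field-dependent coordinate.

\subsection{Fluctuations and quantisation}\label{fluct}

On a background with constant currents, \eqref{mapJT} reduces to
\be
u^+=\frac{\varphi+t}{R},\qquad u^-=\frac{\varphi}{R}-\frac{R+\mu Q}{R-\mu Q}\,\frac tR,\qquad \theta=\frac{2\mu E_R}{R-\mu Q}\,t . \label{stat}
\ee
Consider a probe field of charge $\Delta_Q$, with covariant derivative $d+i\Delta_QA$. A normal or quasinormal mode of the seed is proportional to $e^{-2\pi i(\Delta_Lu^+-\Delta_Ru^-)}$, and its image carries an extra factor $e^{-i\Delta_Q\theta}$. Its deformed frequency is
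\be
\omega=\frac{2\pi\Delta_L}{R}+\frac{R+\mu Q}{R-\mu Q}\,\frac{2\pi\Delta_R}{R}+\frac{2\mu E_R\,\Delta_Q}{R-\mu Q}.
\ee
This equals the first-order change of $E_L+E_R$ in \eqref{ftspec} when $(h_L,h_R,Q_0)$ increase by $(\Delta_L,\Delta_R,\Delta_Q)$.

Correlators follow in the same way. Linearising \eqref{mapJT} and $\tilde T_-=d\chi_-$ in the non-zero modes of the seed gives
\be
\delta\tilde T_-=\frac{\delta\tau_-\,du^-+\mu E_R\,\delta j\,du^+}{R-\mu Q}.
\ee
By \eqref{main}, $\delta\tau_-$ and $\delta j$ are normalised as in the CFT. In the vacuum, \eqref{disc2} gives $(R-\mu Q)^2=R^2+k\mu^2c/24$. At leading order in $c$, with $k\mu^2c/R^2$ held fixed, we thus predict
\be
\big\langle\tilde T_{--}(x)\,\tilde T_{--}(0)\big\rangle_{conn}=\frac{\pi^2c}{8\,\big(R^2+k\mu^2c/24\big)^2\,\sin^4\pi u^-},
\ee
with $u^-$ given by \eqref{stat}.

Finally, \eqref{main} provides a way to go beyond large $c$. Given any quantisation of the Dirichlet theory, one can keep its Hilbert space and take $H=P_+(\hat q)-P_-(\hat q)$. The $\hat q_I$ commute, so no ordering has to be chosen, and the spectrum is \eqref{spec} with the exact CFT dimensions and central charge. This shows that the mixed boundary conditions admit a quantisation that matches the field theory spectrum to all orders in $1/c$ and in the couplings. It does not show that every quantisation scheme does so. It also ignores the inequalities \eqref{reg}, which are invisible at any finite order in the couplings.

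\section{Discussion}\label{disc}

We have derived the holographic dictionary for $J\bar T$-deformed CFTs at arbitrary chiral anomaly, together with its extension to all antisymmetric bilinears in the stress tensor and abelian currents. We have also shown that the regular solutions of the deformed bulk theory are related to those of the undeformed one by the explicit canonical transformation \eqref{map}. Since the argument uses only the symmetries and anomalies of the bulk action, it applies equally in presence of matter.

Some questions are left open. We assumed equal left and right central charges, and conformally invariant boundary conditions for the matter fields. A gravitational anomaly or a relevant deformation would modify \eqref{cftvev}, and the symplectic flux would have to be recomputed. We also do not know how the local conditions \eqref{regJT} should be implemented in the quantum theory at finite $\mu$. They are stronger than the reality of the energy, since a seed with small $h_R$ can violate them if its energy density is sufficiently concentrated.

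It would also be interesting to derive from the bulk the momentum-dependent conformal dimensions of $J\bar T$-deformed CFTs, for which see \cite{review,Barbosa}. The map \eqref{mapJT} expresses a deformed matter field as an undeformed one, evaluated at a point that depends on the boundary photons and gravitons. The computation should then reduce to renormalising this composite operator in ordinary AdS$_3$ perturbation theory.

\appendix

\section{The symplectic flux}\label{flux}

Here we derive \eqref{alpha}. The functions $u^\pm,\rho_\pm,b^i,\theta^i$ and the seed all vary, and
\be
\delta e^\pm=e^{\rho_\pm}\big(\delta\rho_\pm\,du^\pm+d\delta u^\pm\big).
\ee
We split the stress tensor in \eqref{cftvev} as $T_\pm=T^0_\pm+T^c_\pm$, where $T_\pm^c$ is the term proportional to $c$. The first part contributes
\be
T^0_a\wedge\delta e^a=\sum_\pm\Big[\tau_\pm-\sum_{s_i=\pm}\big(b^ij_i-\tfrac12\ka_i(b^i)^2\big)\Big]du^\pm\wedge d\delta u^\pm . \label{A1}
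\ee
For each gauge field, dropping its label, we have $J=(j-\frac12\ka b)\,du+\frac12\ka\,d\theta$ and $\delta\ra=\delta(b\,du)+d\delta\theta$. Therefore
\be
J\wedge\delta\ra=\big(bj-\tfrac12\ka b^2\big)\,du\wedge d\delta u+\big(j\,du+\tfrac12\ka\,d\theta\big)\wedge d\delta\theta+\tfrac12\ka\,\delta\big(d\theta\wedge b\,du\big).
\ee
The first term cancels the $b$-dependent part of \eqref{A1}, and the last is a total variation. The one-forms $\tau_\pm du^\pm$ and $j\,du+\frac12\ka\,d\theta$ are closed, so what remains is $-d(\alpha-\alpha_c)$.

For the anomalous part, define $W=(\p_+\rho)^2du^+\wedge d\delta u^+-(\p_-\rho)^2du^-\wedge d\delta u^-$. Then
\be
\frac{24\pi}{c}\,T_a^c\wedge\delta e^a=-\delta\rho\;\p_+\p_-\rho\;du^+\wedge du^--\tfrac12W+d\big(\p_+\rho\,d\delta u^+-\p_-\rho\,d\delta u^-\big).
\ee
On the other hand, varying both $\rho$ and the Hodge star gives
\be
\delta(d\rho\wedge*d\rho)=4\,\delta\rho\;\p_+\p_-\rho\;du^+\wedge du^-+2W+2\,d(\delta\rho*\!d\rho).
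\ee
Combining the two equations, $T^c_a\wedge\delta e^a=-d\alpha_c-\frac{c}{96\pi}\,\delta(d\rho\wedge*d\rho)$, with
\be
\alpha_c=-\frac{c}{24\pi}\Big(\tfrac12\,\delta\rho*\!d\rho+\p_+\rho\,d\delta u^+-\p_-\rho\,d\delta u^-\Big).
\ee
This vanishes wherever $d\rho=0$, as claimed.

\section{The zero mode for a non-anomalous current}\label{zero}

For a non-anomalous current, the constant term in the field-dependent coordinate was determined in field theory by requiring consistency with charge quantisation \cite{Guica20,Guica21}, and later from the flow of the generators \cite{GG}. It provides an independent test of the zero-mean condition in \eqref{psi}.

Take $k_1=-k_2>0$ and $\mu^1=\mu^2=\mu$, and let $Q_i=\oint K_i$. The gauge components of \eqref{map} give $\theta^1-\theta^2=\mu E_R(u^+-u^-)$. The potential $\phi=\chi_1+\chi_2$ for the total current and the coordinate $v=b^-u^-$ then satisfy
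\be
\phi=Q_1u^++Q_2u^-+\psi_1+\psi_2,\qquad v=x^--\mu\phi,\qquad b^-=R-\mu(Q_1+Q_2). \label{B1}
\ee
At $t=0$, write $\phi=(Q_1+Q_2)\,\varphi/R+\phi_0+\hat\phi$, where $\hat\phi$ is periodic with zero mean in $\varphi$. Then $u^--u^+=-\mu(\phi_0+\hat\phi)/b^-$, which also implies $\oint\hat\phi\,du^-=0$. Since $\oint\psi_2\,du^-=0$ and $K_2=Q_2\,du^-+d\psi_2$,
\be
\oint\psi_2\,du^+=\frac{\mu}{b^-}\oint\psi_2\,d\hat\phi=-\frac{\mu}{b^-}\oint\hat\phi\,K_2 .
\ee
Averaging the first equation of \eqref{B1} over $\varphi$ now gives $(b^-+\mu Q_2)\,\phi_0=-\mu\oint\hat\phi\,K_2$, and so
\be
v\big|_{t=0}=\frac{b^-}{R}\,\varphi-\mu\hat\phi+\frac{\mu^2}{R-\mu Q_1}\oint\hat\phi\,K_2 .
\ee
This agrees with eq.~(2.20) of \cite{Guica21} at $t=0$. In the notation used there, $\mu=\lambda$, $b^-=R_v$, $Q_1=Q_K$ and $K_2=-\bar K_t\,d\sigma$ on the slice.

\end{document}
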